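\documentclass[10pt]{amsart}
\usepackage{a4wide,amssymb}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem*{thm*}{Theorem}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{example}[thm]{Example}
\newtheorem{para}[thm]{}
\numberwithin{equation}{section}
\newcommand{\A}{\mathbb{A}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Ga}{\mathbb{G}_a}
\newcommand{\Gm}{\mathbb{G}_m}
\newcommand{\cO}{\mathcal{O}}

\begin{document}

\title{On a class of contractible threefolds glued from Danielewski surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A complex threefold $X$ with $X\times\A^1\simeq\A^4$ is smooth and contractible, and it carries an additive group action with quotient $\A^2$. For the familiar threefolds with these properties, the curve over which the quotient morphism degenerates contains no cycle. We construct smooth contractible affine threefolds for which this curve is a triangle or a parallelogram. They are glued from families of Danielewski surfaces. We show that they are exotic affine $3$-spaces without multiplicative group actions, and we determine their isomorphism classes and their automorphisms.
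\end{abstract}

\maketitle

\section*{Introduction}

The surfaces $x^hz=Q(x,y)$, whose isomorphisms and embeddings were studied by A. Dubouloz and P.-M. Poloni \cite{DP}, owe their prominence to W. Danielewski's work on cancellation \cite{Dan}. The central case of that problem asks whether $X\times\A^1\simeq\A^{d+1}$ implies $X\simeq\A^d$. A complex counterexample with $d=4$ was found recently \cite{OAI}. The case $d=3$ is open (see \cite{ADWW}).

If $X\times\A^1\simeq\A^4$, then $X$ is smooth and contractible. It has a nontrivial $\Ga$-action by \cite{CML}, and the quotient is $\A^2$ by \cite{KS}. So one would like to know all the threefolds with these properties. A basic invariant is the \emph{degeneration curve} $\Gamma\subset\A^2$, the smallest curve outside which the quotient morphism is a trivial $\A^1$-bundle. S. Kaliman \cite{Kal} proved that its irreducible components are images of $\A^1$. In the earlier examples known to us, more is true: the connected components of $\Gamma$ are simply connected. For instance, $\Gamma$ is a line or a cuspidal curve for the Koras--Russell threefolds with a $\Ga$-action \cite{KR,KML}, a line for the threefolds of \cite{DMP}, and a pair of crossing lines for G. Freudenburg's action of rank three on $\A^3$ \cite{Fre}. If this held in general, the Lin--Zaidenberg theorem \cite{LZ} would reduce the connected components of $\Gamma$ to a short list of normal forms. We show that it does not.

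\begin{thm*}
Let $\Gamma\subset\A^2$ be the union of the lines bounding a triangle or a parallelogram. There is a smooth contractible affine threefold $X$ with a $\Ga$-action whose quotient morphism $\pi:X\to\A^2$ has degeneration curve $\Gamma$. Every $\Ga$-action on $X$ leaves $\pi$ invariant, and $X$ has no nontrivial $\Gm$-action. The threefolds we construct depend on two moduli for the triangle, and on three for the parallelogram.
\end{thm*}

Over the three sides of the triangle, the general fibers of $\pi$ consist of $3$, $4$ and $5$ lines respectively. Over each vertex we use a variant of Freudenburg's local slice construction \cite{Fre}, whose relation to Danielewski surfaces was explained by D. Daigle \cite{Dai}. This construction treats the two sides through a vertex differently. The new observation is that a side can play one role at one of its vertices and the other role at the second, so that the local models close up in a cycle.

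We do not solve the cancellation problem for $\A^3$. In particular, we do not know whether the cylinder over any of these threefolds is isomorphic to $\A^4$. Our result shows that a solution by classification has to take a new kind of threefold into account.

Section 1 fixes the combinatorial data and recalls two standard tools. The threefolds are constructed in section 2, and shown to be contractible in section 3 (Theorem \ref{thm:contr}). In section 4 we find their additive group actions (Theorem \ref{thm:lnd}) by the filtration method of S. Kaliman and L. Makar-Limanov \cite{KML}, and we deduce their classification (Theorem \ref{thm:iso}).

\section{Preliminaries}

We work over $\C$. We let $R=\C[u,v]$, $K=\C(u,v)$ and $B={\rm Spec}(R)$.

\subsection{Weighted polygons}

\begin{defn}
A \emph{polygon} is one of the two sequences
\[(\ell_1,\ell_2,\ell_3)=(u,v,1-u-v),\qquad(\ell_1,\ell_2,\ell_3,\ell_4)=(u,v,1-u,1-v).\]
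We denote its length by $n$ and read indices modulo $n$. Its \emph{sides} are the lines $\Gamma_i=\{\ell_i=0\}$, and its \emph{vertices} are the points $o_i=\Gamma_i\cap\Gamma_{i+1}$. We let $\Gamma=\bigcup\Gamma_i$.

A \emph{weighted polygon} $\gamma$ is a polygon together with constants $\lambda_i\in\C^*$ and integers $p_i\geq2$ such that $p_{i+1}$ divides $p_i+1$ for every $i$. We write
\[p_i+1=a_ip_{i+1}\qquad\text{and}\qquad e_i=p_i-a_i.\]
\end{defn}

\begin{example}
The sequence $(3,4,5)$ is admissible for the triangle. The sequences $(2,3,2,3)$, $(2,3,4,5)$ and $(4,5,6,7)$ are admissible for the parallelogram.
\end{example}

\begin{para}\label{txt:poly}
The integers $a_i$, $e_i$ and $p_{i+1}$ are positive and prime to $p_i$. For both polygons, $(\ell_i,\ell_{i+1})$ is a coordinate system on $B$ and
\begin{equation}\label{eq:cong}
\ell_{i+2}\equiv1-\ell_i\pmod{\ell_{i+1}}.
\end{equation}
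There is an affine automorphism $\rho$ of $B$ with $\rho^*\ell_i=\ell_{i+1}$ for every $i$. We use the affine open sets
\[U=B\setminus\Gamma,\qquad U_i=B\setminus\bigcup_{j\neq i}\Gamma_j,\qquad V_i=\{\ell_i\neq1\}\setminus\bigcup_{j\neq i,i+1}\Gamma_j.\]
The $U_i$ cover the complement of the vertices, and $o_i$ is the only vertex in $V_i$. Since $\Gamma$ is a line arrangement with only double points, $H_1(U)$ is free on the meridians of the sides, $H_2(U)$ is free on the classes $t_i$ of the small tori $\{|\ell_i|=|\ell_{i+1}|=1/4\}$, and $H_k(U)=0$ for $k\geq3$. Homology always has integer coefficients.
\end{para}

\subsection{Locally nilpotent derivations and tubes}

\begin{para}\label{txt:slice}
Actions of $\Ga$ on an affine variety correspond to locally nilpotent derivations of its coordinate ring. Let $\partial\neq0$ be a locally nilpotent derivation of a $\C$-domain $C$, not necessarily finitely generated, and let $K_0$ be the fraction field of $\ker\partial$. Then the localisation of $C$ at $\ker\partial\setminus\{0\}$ is a polynomial ring $K_0[\tau]$, on which $\partial=d/d\tau$ (see \cite[Chapter 1]{FreBook}).
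\end{para}

\begin{para}\label{txt:thom}
Let $N$ be a closed complex submanifold of codimension $c$ in a complex manifold $M$. The Thom isomorphism $H_k(M,M\setminus N)\simeq H_{k-2c}(N)$ is compatible with inclusions of open subsets of $M$. Under it, the boundary map sends a cycle of $N$ to the \emph{tube} over it, that is, to its preimage in the boundary of a tubular neighbourhood.
\end{para}

\section{Threefolds associated with weighted polygons}

We fix a weighted polygon $\gamma$. All the charts below are affine over open subsets of $B$, and their coordinate rings are subrings of one polynomial ring $K[s]$.

\subsection{Danielewski surfaces along the sides}

\begin{para}\label{txt:side}
Let $W_i\subset U_i\times\A^2$ be defined by the equation
\begin{equation}\label{eq:side}
\ell_iz_i=\ell_{i+1}^{e_i}y_i^{p_i}-\lambda_i.
\end{equation}
Letting $y_i=\ell_is$ identifies the part of $W_i$ over $U$ with $U\times{\rm Spec}(\C[s])$. The projection $W_i\to U_i$ is smooth and surjective, because $y_i\neq0$ where $\ell_i=0$.

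The divisor $\{\ell_i=0\}$ of $W_i$ is $Z_i\times\A^1$, where $Z_i$ is the curve $\ell_{i+1}^{e_i}y_i^{p_i}=\lambda_i$ over $\Gamma_i\setminus\{o_{i-1},o_i\}$. Since $e_i$ is prime to $p_i$, we have
\[Z_i\simeq\{\xi\in\C:\ \xi\neq0,\ \xi^{p_i}\neq1\},\qquad\text{with }\ell_{i+1}=\xi^{p_i}.\]
The puncture $\xi=0$ lies over $o_i$, and the $p_i$ roots of unity lie over $o_{i-1}$. The derivation $D=\partial/\partial s$ satisfies $Dy_i=\ell_i$ and $Dz_i=p_i\ell_{i+1}^{e_i}y_i^{p_i-1}$. So it is a nowhere vanishing regular vector field on $W_i$.
\end{para}

\subsection{Danielewski surfaces at the vertices}

\begin{para}\label{txt:vertex}
Let $m,p\geq2$ and $a,e\geq1$ be integers with $m+1=ap$, and let $\lambda,\mu\in\C^*$. Given a variable $F$, we let $c=\lambda^{-1}$ and $\varepsilon=(1-F)^e$. The equation
\[xz=\varepsilon y^p-\mu,\qquad F\neq1,\]
defines a smooth irreducible threefold $T$, which is a family of Danielewski surfaces parametrised by $F$. Consider the polynomials
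\[r=Fy+cx^a\qquad\text{and}\qquad G=F^pz+\varepsilon\,\frac{r^p-F^py^p}{x}.\]
They satisfy the identity
\begin{equation}\label{eq:key}
xG-\varepsilon r^p+\mu F^p=F^p(xz-\varepsilon y^p+\mu).
\end{equation}
We view $T$ as a variety over $\A^2\setminus\{F=1\}$ by means of $(F,G)$.
\end{para}

\begin{prop}\label{prop:vertex}
With this notation, the following hold.

\emph{(a)} Over $\{F\neq0\}$, the functions $y'=r/F$ and $z'=x/F^p$ identify $T$ with the hypersurface $Gz'=\varepsilon y'^p-\mu$.

\emph{(b)} The function $w=(r^m-\lambda G^a)/F$ is regular on $T$. Over $\{G\neq0\}$, the functions $r$ and $w$ identify $T$ with the hypersurface $Fw=r^m-\lambda G^a$.

\emph{(c)} The fiber over the origin is supported on the $p$ disjoint lines $\{F=x=0,\ y^p=\mu\}$.
\end{prop}

\begin{proof}
When $F$ is invertible, $(x,y,z)\mapsto(z',y',G)$ is a triangular change of variables. So (a) follows from \eqref{eq:key}. In particular, $(F,G,r)$ are coordinates on the part of $T$ where $FG\neq0$.

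Since $p\geq2$, we have
\[G\equiv c^px^m+F\left(pc^{p-1}x^{m-a}y-ec^px^m\right)\pmod{F^2}.\]
This gives (c). Using $ap=m+1$, we also obtain, modulo $F^2$,
\begin{align*}
r^m&\equiv c^mx^{am}+F\,mc^{m-1}x^{a(m-1)}y,\\
\lambda G^a&\equiv c^mx^{am}+F\left((m+1)c^{m-1}x^{a(m-1)}y-aec^mx^{am}\right).
\end{align*}
Hence $w$ is regular and
\begin{equation}\label{eq:w}
w\equiv-c^{m-1}x^{a(m-1)}y+aec^mx^{am}\pmod F.
\end{equation}
So $(F,G,r,w)$ defines a morphism $\theta$ from $T\setminus\{G=0\}$ to the smooth variety
\[W=\{Fw=r^m-\lambda G^a,\ G\neq0,\ F\neq1\},\]
and $\theta$ is an isomorphism where $F\neq0$. The locus $\{F=0,\ G\neq0\}$ of $T$ is $\C^*\times\C$, with coordinates $(x,y)$. As $a$ and $m$ are coprime, $x\mapsto(G,r)=(c^px^m,cx^a)$ is a bijection from $\C^*$ onto the curve $\{r^m=\lambda G^a,\ G\neq0\}$. For fixed $x\neq0$, the function $w$ has degree one in $y$ by \eqref{eq:w}. Thus $\theta$ is bijective and birational. It is an isomorphism by Zariski's Main Theorem.
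\end{proof}

\subsection{The threefolds $X(\gamma)$}

\begin{para}\label{txt:glue}
For every $i$, we apply \ref{txt:vertex} to the data
\[(m,p,a,e,\lambda,\mu)=(p_i,p_{i+1},a_i,e_{i+1},\lambda_i,\lambda_{i+1}),\]
and we identify $(F,G,r)$ with $(\ell_i,\ell_{i+1},\ell_i\ell_{i+1}s)$. Let $T_i$ be the part of $T$ over $V_i$.

Over $V_i\cap U_i$ we have $y_i=r/G$ and $z_i=w/G^a$. So $T_i$ and $W_i$ coincide there by Proposition \ref{prop:vertex}(b). Over $V_i\cap U_{i+1}$ we have
\[y_{i+1}=y'\qquad\text{and}\qquad z_{i+1}=z'+\frac{\ell_{i+2}^{\,e}-\varepsilon}{G}\,y'^p,\]
where the fraction belongs to $R$ by \eqref{eq:cong}. So $T_i$ and $W_{i+1}$ coincide there by Proposition \ref{prop:vertex}(a). These two open sets cover $V_i\setminus\{o_i\}$. Therefore the coordinate rings of the $W_i$ and of the $T_i$ define a quasi-coherent sheaf of $\cO_B$-subalgebras of $K[s]$.
\end{para}

\begin{defn}
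We denote by $\pi:X(\gamma)\to B$ the relative spectrum of this sheaf.
\end{defn}

\begin{prop}\label{prop:basic}
The variety $X=X(\gamma)$ is a smooth irreducible affine threefold. The derivation $D$ defines a $\Ga$-action on $X$ with quotient morphism $\pi$ and degeneration curve $\Gamma$. The fiber of $\pi$ has $p_i$ connected components over a point of $\Gamma_i$ which is not a vertex, and $p_{i+1}$ over the vertex $o_i$.
\end{prop}

\begin{proof}
The morphism $\pi$ is affine and of finite type, and the charts are smooth and irreducible. The fibers are described in \ref{txt:side} and in Proposition \ref{prop:vertex}(c). The complement of $X^*=\bigcup W_i$ has codimension two, so that
\begin{equation}\label{eq:ring}
\cO(X)=\bigcap_i\cO(W_i)\subset K[s].
\end{equation}
Hence $D$ restricts to a locally nilpotent derivation of $\cO(X)$. Since $W_i\to U_i$ is faithfully flat, we have $\cO(W_i)\cap K=\cO(U_i)$. So $\ker D=\bigcap\cO(U_i)=R$.
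\end{proof}

\section{The topology of the threefolds $X(\gamma)$}

\begin{thm}\label{thm:contr}
For every weighted polygon $\gamma$, the threefold $X=X(\gamma)$ is contractible.
\end{thm}

\begin{proof}
Let $X^\circ=\pi^{-1}(U)\simeq U\times\C$. The group $\pi_1(X^\circ)\simeq\pi_1(U)$ surjects onto $\pi_1(X)$, and it is normally generated by the meridians of the sides. As $\pi$ is smooth on $X^*$, these correspond to meridians of the divisors $Z_i\times\C$, which bound discs in $X$. So $X$ is simply connected. By the Hurewicz and Whitehead theorems, it remains to show that $H_k(X)=0$ for $k\geq2$.

By \ref{txt:thom}, we have $H_k(X^*,X^\circ)\simeq\bigoplus_iH_{k-2}(Z_i)$. The boundary map $H_2(X^*,X^\circ)\to H_1(U)$ sends the natural basis to the meridians, so it is bijective. It follows that $H_k(X^*)=0$ for $k\geq4$, and that there is an exact sequence
\[0\to H_3(X^*)\to\bigoplus_iH_1(Z_i)\stackrel{b}{\longrightarrow}H_2(U)=\bigoplus_i\Z t_i\to H_2(X^*)\to0.\]

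The group $\bigoplus_iH_1(Z_i)$ is free on the small loops around the finite punctures of the curves $Z_i\subset\C$. We sort these loops according to the vertex over which the puncture lies. This gives a decomposition $\bigoplus_iM_i$, where $M_i$ is generated by the loop around $0$ in $Z_i$ and by the loops around the $p_{i+1}$ roots of unity in $Z_{i+1}$.

The first of these loops covers a small loop around $o_i$ in $\Gamma_i$ with degree $p_i$, so $b$ maps it to $\pm p_it_i$. Each of the others covers a small loop around $o_i$ in $\Gamma_{i+1}$ with degree one, so $b$ maps it to $\pm t_i$. Thus $b(M_i)=\Z t_i$, and
\[H_2(X^*)=0,\qquad H_3(X^*)=\bigoplus_iN_i,\qquad\text{where }N_i=\ker(b|_{M_i}).\]

Finally, $X\setminus X^*$ is a disjoint union of lines. So $H_k(X,X^*)=0$ for $k\neq4$, and $H_4(X,X^*)$ is free on these lines. The boundary map sends each line to a small $3$-sphere linking it. By Lemma \ref{lem:spheres} below, this map is an isomorphism onto $H_3(X^*)$. Hence $H_k(X)=0$ for every $k\geq2$.
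\end{proof}

\begin{lem}\label{lem:spheres}
The spheres linking the lines of $\pi^{-1}(o_i)$ form a basis of $N_i$.
\end{lem}

\begin{proof}
Let $T$ be the threefold used at $o_i$ in \ref{txt:glue}, and let $L\subset T$ be the union of the lines over the origin. Let $\Delta\subset\C$ be the open disc of radius $1/2$ centred at $0$. We denote by $P\subset Q$ the parts of $T$ over $\Delta\times\Delta$ and $\Delta\times\C$, and by $P^\circ\subset Q^\circ$ their subsets where $FG\neq0$. Since $\Delta\times\Delta\subset V_i$, the manifold $P$ is also an open subset of $X$. We choose the linking spheres inside $P$.

The function $\varepsilon$ has a holomorphic $p$-th root on $\Delta$. Multiplying $y$ by this root identifies $Q$ with the product of $\Delta$ and the smooth affine surface $xz=y^p-\mu$. So $H_3(Q)=H_4(Q)=0$, and the linking spheres form a basis of $H_3(Q\setminus L)$. As $Q^\circ\simeq\Delta^*\times\C^*\times\C$, we have
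\[H_3(Q\setminus L)=\ker\left(H_3(Q\setminus L,Q^\circ)\to H_2(Q^\circ)\right).\]

By Proposition \ref{prop:vertex}, the complement of $Q^\circ$ in $Q\setminus L$ consists of one copy of $\C^*\times\C$ and $p$ copies of $\Delta^*\times\C$. Passing from $Q$ to $P$ only replaces this $\C^*$ by a punctured disc. So the inclusion $P\subset Q$ induces isomorphisms on both groups in the last formula. On the other hand, the inclusion $P\subset X$ maps $H_3(P\setminus L,P^\circ)$ isomorphically onto $M_i$, and $H_2(P^\circ)$ isomorphically onto $\Z t_i$. These maps commute with the boundary maps, so they identify $H_3(Q\setminus L)$ with $N_i$.
\end{proof}

\section{Additive group actions, isomorphisms and automorphisms}

\subsection{Additive group actions on $X(\gamma)$}

\begin{thm}\label{thm:lnd}
The locally nilpotent derivations of $A=\cO(X(\gamma))$ are the derivations $gD$ with $g\in R$.
\end{thm}

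\begin{proof}
We filter $A\subset K[s]$ by the degree in $s$, and we denote the leading term of $f$ by $\bar f$. These leading terms span a graded subring $C\subset K[s]$. It contains $R$, and $A\otimes_RK=C\otimes_RK=K[s]$.

Let $E\neq0$ be a locally nilpotent derivation of $A$. It extends to a derivation of $K[s]$. Let
\[d=\max\left(\deg E(u),\ \deg E(v),\ \deg E(s)-1\right).\]
Then $E$ raises degrees by at most $d$, and its homogeneous part $\partial$ of degree $d$ is nonzero. For every $f\in A$, either $\partial\bar f=0$ or $\partial\bar f=\overline{Ef}$. So $\partial$ restricts to a nonzero locally nilpotent derivation of $C$.

We embed $C$ in $K_0[\tau]$ as in \ref{txt:slice}. Lemmas \ref{lem:powers} and \ref{lem:abc} below show that $u,v\in K_0$. Thus $\partial$ is a homogeneous locally nilpotent $K$-derivation of $K[s]$, which forces $d=-1$. This means that $E(u)=E(v)=0$ and that $E=gD$ with $g\in K$. Since $D$ vanishes nowhere on $X^*$, the function $g$ is regular on $X^*$. Hence $g\in R$.
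\end{proof}

\begin{lem}\label{lem:powers}
In $K_0[\tau]$ we have $\ell_i=c_iq_i^{p_i}$, where $c_i\in K_0^*$ and the polynomials $q_i$ are pairwise coprime.
\end{lem}

\begin{proof}
The formation of $C$ commutes with localisation on $B$. By \eqref{eq:side}, the monomials $y_i^jz_i^l$ with $0\leq j<p_i$ and $l\geq0$ form a basis of $\cO(W_i)$ over $\cO(U_i)$, and their degrees are distinct. Therefore
\begin{equation}\label{eq:gr}
C\otimes_R\cO(U_i)=\cO(U_i)[\bar y_i,\bar z_i]\big/\left(\ell_i\bar z_i-\ell_{i+1}^{e_i}\bar y_i^{\,p_i}\right).
\end{equation}
In particular, if $fs^k\in C$ with $f\in K$, then $f$ is regular on $U$ and vanishes to order at least $k(1-1/p_i)$ along each side $\Gamma_i$.

Now consider the chart $T_i$, with the notation of \ref{txt:vertex}. From
\[x=(\varepsilon r^p-\mu F^p)/G,\qquad y=(r-cx^a)/F,\qquad z=(\varepsilon y^p-\mu)/x\]
and $r=FGs$, we find that
\[\bar z=\eta\,F^{p(m-1)}G^{m(p-1)}s^{pm}\]
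for a unit $\eta$ of $\cO(V_i)$. The above bounds on orders of vanishing give $(fs^k)^{pm}\in\cO(V_i)\,\bar z^{\,k}$ for every $fs^k\in C$. So $C\otimes_R\cO(V_i)$ is integral over $\cO(V_i)[\bar z]$. Consequently, the residue field of a prime of $C$ lying over a vertex has transcendence degree at most $1$ over $\C$.

Let $q$ be an irreducible factor of $\ell_i$ in $K_0[\tau]$, and let $\mathfrak p=C\cap(q)$. Then $C_{\mathfrak p}=K_0[\tau]_{(q)}$. Its residue field is finite over $K_0$, so it has transcendence degree $2$ over $\C$. Hence $\mathfrak p$ does not lie over a vertex, and $q$ divides no $\ell_j$ with $j\neq i$. Thus $\mathfrak p$ defines a prime of the ring \eqref{eq:gr} containing $\ell_i$, and therefore $\bar y_i$. Comparing transcendence degrees, we see that this prime is $(\ell_i,\bar y_i)$. So $\bar z_i$ is a unit of $C_{\mathfrak p}$ and $\bar y_i$ is a uniformiser. It follows that $q$ has multiplicity exactly $p_i$ in $\ell_i$.
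\end{proof}

The next lemma is proved by the Wronskian argument of Mason and Stothers.

\begin{lem}\label{lem:abc}
The elements $u$ and $v$ of $K_0[\tau]$ belong to $K_0$.
\end{lem}

\begin{proof}
Let $d_i$ be the degree of $\ell_i$ in $\tau$, and suppose that $h=\max d_i>0$. Let a prime denote $d/d\tau$.

For the parallelogram, choose $i$ with $d_i=h$. Since $\ell_i+\ell_{i+2}=1$, the nonzero polynomial $\ell_i'$ is divisible by $q_i^{p_i-1}q_{i+2}^{p_{i+2}-1}$. This product has degree at least $h$, a contradiction.

For the triangle, $u$ and $v$ are algebraically independent over $\C$, so the K\"ahler differential $u'dv-v'du$ is nonzero. It vanishes on $d/d\tau$. Hence there is a $\C$-derivation $\delta$ of $K_0$, extended by $\delta\tau=0$, such that $J=u'\,\delta v-v'\,\delta u\neq0$. The relation $\ell_1+\ell_2+\ell_3=1$ gives
\[J=\pm\left(\ell_i'\,\delta\ell_j-\ell_j'\,\delta\ell_i\right)\qquad\text{for all }i\neq j.\]
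So $J$ is divisible by $\prod q_i^{p_i-1}$, and $\deg J<d_i+d_j$ for all $i\neq j$. The same relation shows that we can write $\{1,2,3\}=\{i,j,k\}$ with $d_i=d_j=h\geq d_k$. Therefore
\[\left(2-\frac1{p_i}-\frac1{p_j}\right)h+\left(1-\frac1{p_k}\right)d_k<h+d_k,\]
which implies $1/p_1+1/p_2+1/p_3>1$. The weights of a triangle are pairwise coprime, so they must be $2$, $3$ and $5$. But the weight following $2$ can only be $3$, and the weight following $3$ cannot be $5$. This is a contradiction.
\end{proof}

By the Dimca--Ramanujam theorem, a smooth contractible affine variety of dimension $d\geq3$ is diffeomorphic to $\mathbb R^{2d}$ (see \cite{Zai}). So Theorems \ref{thm:contr} and \ref{thm:lnd} give the following result.

\begin{cor}
Every $X(\gamma)$ is diffeomorphic to $\mathbb R^6$ and has Makar-Limanov invariant $\C[u,v]$. In particular, it is not isomorphic to $\A^3$.
\end{cor}

\subsection{Isomorphism classes and automorphism groups}

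\begin{thm}\label{thm:iso}
Let $\gamma=(p_i,\lambda_i)$ and $\tilde\gamma=(\tilde p_i,\tilde\lambda_i)$ be weighted polygons. Then $X(\gamma)\simeq X(\tilde\gamma)$ if and only if they have the same number of sides and, after a cyclic renumbering of $\gamma$, there is $\alpha\in\C^*$ such that
\[\tilde p_i=p_i\qquad\text{and}\qquad\tilde\lambda_i=\alpha^{p_i}\lambda_i\qquad\text{for every }i.\]
The isomorphisms over $B$ are given by $\tilde s=\alpha s+\beta$, where $\beta\in R$ and $\alpha$ satisfies these conditions without renumbering.
\end{thm}

\begin{proof}
Cyclic renumberings are realised by the powers of the automorphism $\rho$ of \ref{txt:poly}. A substitution $\tilde s=\alpha s+\beta$ as in the statement gives $\tilde y_i=\alpha y_i+\ell_i\beta$. So it identifies the charts \eqref{eq:side}, and hence the threefolds by \eqref{eq:ring}.

Conversely, by Theorem \ref{thm:lnd}, an isomorphism induces an automorphism $\phi$ of $B$ which preserves the number of connected components of the fibers. So $\phi$ maps sides to sides and respects their weights. In particular, $\phi^*u$ and $\phi^*v$ are scalar multiples of some of the $\ell_i$, and $\phi$ is affine. The fiber over $o_i$ has $p_{i+1}$ components, and $p_{i+1}\neq p_i$. This distinguishes $\Gamma_{i+1}$ from $\Gamma_i$, so $\phi$ preserves the cyclic order of the vertices. Thus $\phi$ is a power of $\rho$. After renumbering, we may assume that $\phi$ is the identity and that $\tilde p_i=p_i$.

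The derivations $\partial/\partial s$ and $\partial/\partial\tilde s$ generate the same $R$-module by Theorem \ref{thm:lnd}. So $\tilde s=\alpha s+\beta$ with $\alpha\in\C^*$ and $\beta\in K$. The function $\ell_i\beta=\tilde y_i-\alpha y_i$ belongs to $\cO(W_i)\cap K=\cO(U_i)$. Over a point of $\Gamma_i\cap U_i$, the values of $y_i$ on the $p_i$ components of the fiber add up to zero, and so do those of $\tilde y_i$. Hence $\ell_i\beta$ vanishes on $\Gamma_i\cap U_i$. It follows that $\beta\in\bigcap\cO(U_i)=R$. Restricting \eqref{eq:side} to $\ell_i=0$ now gives $\tilde\lambda_i=\alpha^{p_i}\lambda_i$.
\end{proof}

For fixed weights, the isomorphism classes are therefore parametrised, up to finitely many identifications, by a torus of dimension $n-1$. The next corollary completes the proof of the theorem stated in the introduction.

\begin{cor}
The automorphisms $\exp(\beta D)$, $\beta\in R$, form a normal subgroup of finite index in ${\rm Aut}(X(\gamma))$. This subgroup is the whole group when the weights are distinct. In all cases, $X(\gamma)$ has no nontrivial $\Gm$-action.
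\end{cor}

\begin{proof}
An automorphism acts on $B$ by a power of $\rho$ which preserves the weights. If this power is trivial, then $\alpha^{p_1}=\alpha^{p_2}=1$, so $\alpha=1$. This proves the first two assertions. Since $\C^*$ is divisible, a $\Gm$-action takes its values in the torsion-free group $(R,+)$. So the roots of unity act trivially, and they are Zariski dense in $\Gm$.
\end{proof}

\begin{example}
The cycle in $\Gamma$ allows two of these threefolds to be locally isomorphic over $B$ without being isomorphic. Take the weights $(2,3,4,5)$ with $\lambda=(1,1,1,1)$ and $\tilde\lambda=(1,-1,1,1)$. The substitution $\tilde s=s$ gives an isomorphism over $B\setminus\Gamma_2$, and $\tilde s=-s$ gives one over $B\setminus\Gamma_4$. These two open sets cover $B$. However, no $\alpha$ satisfies $\alpha^2=\alpha^5=1$ and $\alpha^3=-1$. So the two contractible threefolds are not isomorphic.
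\end{example}

\end{document}
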